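\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\numberwithin{equation}{section}

\begin{document}

\title[Interfering selective sweeps]{The genetic signature of interfering selective sweeps in a large population of varying size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the genealogy of a recombining chromosome on which any number of selective sweeps overlap in time. The population is a birth and death process with competition and carrying capacity $K$. Selection is additive across loci and may be frequency dependent, and the crossover probability is of order $1/\log K$. As $K\to\infty$, the ancestry of a sample converges, jointly at all sites, to an explicit process of splitting and merging lineages. Its rates are given by a recombination equation in which each combination of mutations is switched on at a threshold time. For two sweeps under viability selection we obtain closed formulas and prove that interference weakens hitch-hiking. For recurrent sweeps of arbitrary density we obtain a limiting genealogy which extends the $\Lambda$-coalescent of non-overlapping sweeps, and we bound its mean coalescence time.
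\end{abstract}

\maketitle

\section{Introduction}

A beneficial mutation that spreads through a population carries with it the piece of chromosome on which it arose. Maynard Smith and Haigh \cite{MSH} proposed this hitch-hiking effect to explain why neutral diversity depends so weakly on population size, and its trace is now widely used to detect adaptation in sequence data. The mathematical theory of this trace deals with one sweep at a time. Yet hitch-hiking matters most where sweeps are frequent and recombination is rare, and there the sweeps overlap. Mutations born in different individuals then compete \cite{HR}, and they can all be fixed only if crossovers bring them together. These crossovers are themselves selected, so the joint signature of the sweeps cannot be obtained by superposing their individual signatures.

We compute this joint signature in the eco-evolutionary framework used by Smadi \cite{Smadi} for one selected and one neutral locus. Individuals are haploid, they reproduce sexually, and their birth and death rates depend on their genotype and on the state of the population. The population size is of order $K$. The chromosome is a continuum, and $n$ beneficial mutations appear on it at arbitrary positions and at arbitrary times of order $\log K$, the duration of a sweep. The crossover probability is of order $1/\log K$, the scale at which a single sweep leaves a non-trivial signature. We assume that there is no epistasis.

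We first follow the population forward in time (Theorem \ref{th:forward}). On the logarithmic scale, the frequency of a genotype is the product of the frequencies of its alleles. A combination of mutations is absent as long as this product is below $1/K$. Afterwards it is built up by recombination, and we identify all the resulting linkage disequilibria through a triangular system of differential equations.

We then follow a sample backward in time. Our main result (Theorem \ref{th:main}) gives the limit of its ancestry along the whole chromosome. Lineages are cut at rates that are tilted by the linkage disequilibria, and they merge in the founders of the sweeps. The rates blow up at the thresholds, which forces a lineage carrying too many rare mutations to break. For two sweeps the limit can be computed in closed form (Theorem \ref{th:two}). For a Poisson stream of mutations we obtain a stationary genealogy at every density of sweeps, with coalescence times of order $\log K$ generations (Theorem \ref{th:rec}).

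The genealogy at one neutral locus after a single sweep was studied by Kaplan, Hudson and Langley \cite{KHL} and Barton \cite{Barton98}, and then rigorously by Schweinsberg and Durrett \cite{SD}, Etheridge, Pfaffelhuber and Wakolbinger \cite{EPW} and Smadi \cite{Smadi}. Several neutral loci around one sweep were considered by Pfaffelhuber and Studeny \cite{PS}, Leocard \cite{Leocard} and Brink-Spalink and Smadi \cite{BS}, and in an infinite population by Alberti and Baake \cite{AB}. Following Gillespie \cite{Gillespie}, Durrett and Schweinsberg \cite{DS} proved that recurrent sweeps lead to a $\Lambda$-coalescent, in a model where sweeps cannot overlap. For two overlapping sweeps with recombination, rigorous results concern the probability and time of fixation \cite{CEY,BP,Udom}. Hermann and coauthors \cite{PIT} treat a Poisson stream of overlapping sweeps without recombination. The effect of interference on neutral diversity has been studied by simulations and approximations, notably by Kim and Stephan \cite{KS}, Chevin, Billiard and Hospital \cite{CBH}, Weissman and Barton \cite{WB} and Weissman and Hallatschek \cite{WH}. We know of no earlier limit theorem for the neutral genealogy under overlapping sweeps with recombination, even for two sweeps.

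Section \ref{sec:model} contains the model and the statements. In Section \ref{sec:mart} we remove selection from the equations by a change of variables. Sections \ref{sec:forward} to \ref{sec:rec} contain the proofs of the four theorems, and the Appendix collects technical results.

We borrow several ideas. Logarithmic sizes are used as in Durrett and Mayberry \cite{DM} and Champagnat, M\'el\'eard and Tran \cite{CMT}. The change of variables is a random version of the transformation of Thompson and McBride \cite{TM}. The comparison of a new mutant with a branching process is as in Champagnat \cite{Champagnat}, and the conditioning on genotype counts as in \cite{KHL,SD}. Below, $c$ and $C$ are positive constants independent of $K$. Unless stated otherwise, random quantities converge in probability as $K\to\infty$, and ``with high probability'' means with probability tending to one.

\section{Model and main results}\label{sec:model}

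The chromosome is the interval $[0,1]$. It carries $n$ selected loci at distinct positions $y_1,\dots,y_n\in(0,1)$, and all other sites are neutral. The \emph{genotype} of an individual is the set $g\subset\{1,\dots,n\}$ of the mutations that it carries. A crossover at position $y$ between a left parent $h$ and a right parent $k$ produces the genotype
$$h*_yk:=\{i\in h: y_i<y\}\cup\{i\in k: y_i\ge y\}.$$
Let $N_g$ be the number of individuals of genotype $g$, and put $z=(N_g/K)_g$ and $|z|=\sum_gz_g$. The dynamics are as follows.
\begin{itemize}
\item An individual of genotype $g$ gives birth at rate $f_g(z)$ and dies at rate $d_g(z)$. These functions are locally Lipschitz, and positive for $z\ne0$.
\item With probability $1-r_K$ the newborn is a clone of its parent. With probability $r_K$ a mate is drawn from the whole population proportionally to birth rates, and $y$ is drawn uniformly in $[0,1]$. The newborn then receives $[0,y)$ from one of the two parents, chosen by a fair coin, and $[y,1]$ from the other.
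\item \emph{Time is measured in units of $\log K$}, so all these rates are multiplied by $\log K$. At distinct times $t_1,\dots,t_n\in(0,T)$, mutation $i$ is given at time $t_i$ to a uniformly chosen individual.
\end{itemize}

\begin{ass}\label{ass:add}
The growth rates are of Lotka--Volterra type,
$$a_g(z):=f_g(z)-d_g(z)=\gamma_g-\sum_hC_{g,h}z_h,$$
with $\gamma_g>0$ and $\sum_{g,h}C_{g,h}z_gz_h>0$ for every non-zero $z\geq 0$. They are additive across loci: there are functions $\sigma_1,\dots,\sigma_n$ such that $a_g=a_\emptyset+\sum_{i\in g}\sigma_i$.
\end{ass}

A monomorphic population of genotype $R$ has the equilibrium $z^R:=\bar n_Re_R$, where $\bar n_R=\gamma_R/C_{R,R}$ and $(e_g)$ is the canonical basis. We write $f_g^R:=f_g(z^R)$, and we start from $\lfloor\bar n_\emptyset K\rfloor$ individuals of genotype $\emptyset$.

\begin{ass}\label{ass:ben}
The mutations are beneficial: $s_i(R):=\sigma_i(z^R)>0$ for all $i$ and $R$.
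\end{ass}

\begin{ass}\label{ass:rec}
Recombination is weak: $\rho_K:=r_K\log K\to\rho\in(0,\infty)$.
\end{ass}

The model of \cite{Smadi} is the case $n=1$ with constant birth rates. Additivity is then automatic, and Assumption \ref{ass:ben} is the condition $S_{Aa}<0<S_{aA}$ of that paper.

We now describe the limit. Fix a set $J\subset\{1,\dots,n\}$, which will be the set of mutations that escape early extinction. For $i\in J$ and $t\ge t_i$, let
\begin{equation}\label{eq:xi}
\xi_i(t)=-1+\int_{t_i}^ts_i(R(u))\,du,\qquad R(t)=\{i\in J:t\ge t_i,\ \xi_i(t)\ge0\}.
\end{equation}
Each $\xi_i$ is strictly increasing and vanishes at a single time $u_i$, so \eqref{eq:xi} is solved step by step. The odds of carrying mutation $i$ will be $K^{\xi_i(t)+o(1)}$, and $R(t)$ will be the \emph{resident} genotype. We exclude ties.

\begin{ass}\label{ass:gen}
For every $J$, the numbers $(u_i)_{i\in J}$, $t_1,\dots,t_n$ and $T$ are distinct.
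\end{ass}

For $g\subset J$ and $t\ge\max_{i\in g}t_i$, define the exponent and the \emph{threshold time}
\begin{equation}\label{eq:beta}
\beta_g(t):=1-\sum_{i\in g\triangle R(t)}|\xi_i(t)|,\qquad
\tau_g:=\inf\Big\{t\ge\max_{i\in g}t_i:\ \sum_{i\in g}\xi_i^-(t)\le1\Big\},
\end{equation}
where $\xi^-=\max(-\xi,0)$ and $\tau_\emptyset=-\infty$. As long as $R(t)\subset g$, the function $\beta_g$ is non-decreasing and has the sign of $t-\tau_g$. The genotypes that will occur in the genealogy at time $t$ are those of
$$\cA(t):=\{g:\ R(t)\subset g\subset J,\ \tau_g<t\}.$$

Next we define $\psi_g(t)$ for $R(t)\subset g\subset J$. We set $\psi_\emptyset(0)=1$ and $\psi_g(t)=0$ for $t\le\tau_g$, with one exception: if $g=R(t_j)\cup\{j\}$, so that $\tau_g=t_j$, then $\psi_g(t_j)=\psi_{R(t_j)}(t_j)$. From time $\tau_g$ on, $\psi_g$ is continuous and solves
\begin{equation}\label{eq:psi}
\dot\psi_g=\rho\int_0^1\frac{f^R_hf^R_k\,\psi_h\psi_k}{f^R_R\,\psi_R}\,dy-\rho f_g^R\psi_g,
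\qquad R=R(t),\quad h=g*_yR,\quad k=R*_yg.
\end{equation}
This system is triangular and can be solved by quadratures, and $\psi_g(t)>0$ for $g\in\cA(t)$ (Lemma \ref{lem:psi}).

Let $E^K_J$ be the event that the mutations present at time $T$ are exactly those of $J$.

\begin{theo}\label{th:forward}
Suppose that Assumptions \ref{ass:add} to \ref{ass:gen} hold. Then for every $J$,
$$\lim_{K\to\infty}\P(E_J^K)=\prod_{j\in J}\pi_j\prod_{j\notin J}(1-\pi_j),\qquad\text{where }
\pi_j:=\frac{s_j(R(t_j))}{f^{R(t_j)}_{R(t_j)\cup\{j\}}}\in(0,1).$$
Let $t\in(0,T]$ differ from the $t_i$ and $u_i$, let $R=R(t)$, and let $R\subset g\subset J$. Conditionally on $E_J^K$:
\begin{enumerate}
\item[(i)] $z(t)\to z^R$, and if $\xi_i(t)>1$ then with high probability every individual carries $i$;
\item[(ii)] if $t<\tau_g$, then $N_g(t)=0$ with high probability;
\item[(iii)] if $t>\tau_g$, then $\log N_g(t)/\log K\to\beta_g(t)$ and
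$$\frac{N_g(t)}{N_R(t)}\prod_{i\in g\setminus R}\frac{N_R(t)}{N_{R\cup\{i\}}(t)}\ \longrightarrow\
\frac{\psi_g(t)}{\psi_R(t)}\prod_{i\in g\setminus R}\frac{\psi_R(t)}{\psi_{R\cup\{i\}}(t)}.$$
\end{enumerate}
\end{theo}

We turn to genealogies. Sample $m$ distinct individuals uniformly at time $T$, and fix a finite set of sites $\cX\subset[0,1]$. For $t\le T$, let $\Pi^K_t$ be the partition of $\{1,\dots,m\}\times\cX$ in which $(p,x)$ and $(p',x')$ are in the same block when site $x$ of individual $p$ and site $x'$ of individual $p'$ descend from the same individual alive at time $t$. Each block is marked with the genotype of this ancestor.

The limiting \emph{ancestral process} runs backward from time $T$. It consists of lineages, each of which has a genotype and carries a non-empty subset of $\{1,\dots,m\}\times[0,1]$.
\begin{itemize}
\item At time $T$ there are $m$ lineages of genotype $R(T)$, carrying the sets $\{p\}\times[0,1]$.
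\item Independently of the others, a lineage of genotype $g$ is \emph{cut} at time $t$ at a position in $dy$ at rate $q_g(t,y)\,dy$, where, with $R$, $h$, $k$ as in \eqref{eq:psi},
\begin{equation}\label{eq:q}
q_g(t,y):=\rho\,\frac{f^R_hf^R_k}{f^R_R}\,\frac{\psi_h(t)\psi_k(t)}{\psi_R(t)\psi_g(t)}.
\end{equation}
Its sites in $[0,y)$ pass to a lineage of genotype $h$, and its sites in $[y,1]$ to a lineage of genotype $k$. A lineage that carries nothing is discarded.
\item At time $t_j$, for $j\in J$, all lineages whose genotype contains $j$ merge into a single lineage of genotype $R(t_j)$.
\end{itemize}
By Lemma \ref{lem:psi} this process is well defined and has finitely many cuts. Let $\Pi_t$ be the marked partition that it induces on $\{1,\dots,m\}\times\cX$.

\begin{theo}\label{th:main}
Suppose that Assumptions \ref{ass:add} to \ref{ass:gen} hold. For all $J$, $m$ and $\cX$, conditionally on $E_J^K$, the process $(\Pi^K_t)$ converges to $(\Pi_t)$ in the sense of finite-dimensional distributions on $[0,T]\setminus\{t_1,\dots,t_n\}$.
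\end{theo}

\begin{cor}\label{cor:prop}
Suppose that a neutral allele at site $x$ has an initial proportion tending to $p_0$. Conditionally on $E_J^K$, its proportion at time $T$ converges in law. The $m$-th moment of the limit is $\E[p_0^{B_m}]$, where $B_m$ is the number of blocks of $\Pi_0$ for $\cX=\{x\}$ and a sample of size $m$.
\end{cor}

Call a cut \emph{inner} if it separates two loci of $g\setminus R$, and \emph{outer} otherwise. Outer cuts occur at the ordinary rate $q_g=\rho f_g^R$. When sweeps do not overlap all cuts are outer, and we recover the genealogies of \cite{Smadi,BS}. Interference acts through the inner cuts. Their rate contains the inverse of the odds ratio $\psi_g\psi_R/(\psi_h\psi_k)$, which measures the linkage disequilibrium across $y$. This rate is not integrable at $\tau_g$, so the lineage has to break before it reaches the threshold.

Here is the simplest case. Take $n=2$ and $J=\{1,2\}$. Assume that selection acts on viability only and is not frequency dependent, so that $f_g\equiv f$, $s_i(R)=s_i$ and $u_i=t_i+1/s_i$. Assume that the sweeps overlap, and label them so that $t_2<u_1<u_2<T$. For a neutral site $x$, put
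$$\alpha=\rho f,\quad \ell_i=|x-y_i|,\quad p_i=e^{-\alpha\ell_i/s_i},\quad
\tau=\frac{1+s_1t_1+s_2t_2}{s_1+s_2},\quad
\chi=\frac{1-e^{-\alpha\ell_1(u_1-\tau)}}{1-e^{-\alpha(\ell_1+\ell_2)(u_1-\tau)}}.$$
Let $P_i$ be the probability that the lineage carrying site $x$ of a given individual takes part in the merger at time $t_i$. If sweep $i$ were alone, this probability would be $p_i$.

\begin{theo}\label{th:two}
In this setting,
$$(P_1,P_2)=\begin{cases}
(p_1,\ 0)&\text{if $y_1$ is between $x$ and $y_2$},\\
\big(p_1(1-e^{-\alpha\ell_2(u_2-u_1)}),\ p_2\big)&\text{if $y_2$ is between $x$ and $y_1$},\\
\big(p_1(1-\chi e^{-\alpha\ell_2(u_2-\tau)}),\ p_2\chi\big)&\text{if $x$ is between $y_1$ and $y_2$}.
\end{cases}$$
In the limit $K\to\infty$, the two sweeps multiply the expected heterozygosity at $x$ by $1-P_1^2-P_2^2$. This is at least the factor $(1-p_1^2)(1-p_2^2)$ produced by two sweeps that do not overlap.
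\end{theo}

\begin{rem}
A weakening of hitch-hiking by interference was observed in \cite{KS,CBH}, and it can be large. As $\alpha\to0$ the factor tends to $2\ell_1\ell_2/(\ell_1+\ell_2)^2$ between the two loci. Thus half of the heterozygosity survives at the midpoint, where separate sweeps would leave none. Note also that $\chi$ depends on the threshold $\tau=\tau_{\{1,2\}}$. In an infinite population double mutants would be produced from time $\max(t_1,t_2)<\tau$ on. The finiteness of the population is therefore visible at leading order.
\end{rem}

Finally we let mutations arrive repeatedly. Their times, positions and effects $(t_i,y_i,s_i)$ now form a Poisson process on $\R_+\times[0,1]\times[s_-,s_+]$ with intensity $\lambda\,dt\,dy\,\nu(ds)$, where $\nu$ is a probability measure and $0<s_-\le s_+<\infty$. To obtain a stationary limit we need rates that depend only on differences of the fitnesses $S_g=\sum_{i\in g}s_i$. We take
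\begin{equation}\label{eq:race}
f_g(z)=1+\sum_h(S_g-S_h)^+z_h,\qquad d_g(z)=|z|+\sum_h(S_h-S_g)^+z_h.
\end{equation}
The number of sweeps per generation and per unit of map length is of order $\lambda/\rho$, which is arbitrary. Fix a site $x$. Let $\Theta^K_T$ be the time back to the most recent common ancestor at $x$ of two individuals sampled at time $T$, with $\Theta^K_T=T$ if there is none. In the next statement we drop the marks of the partitions, and convergence is that of finite-dimensional distributions.

\begin{theo}\label{th:rec}
Suppose that Assumption \ref{ass:rec} holds, and let $\lambda>0$.
\begin{enumerate}
\item[(i)] As $K\to\infty$, $(\Pi^K_t)_{t\le T}$ converges to the process $(\Pi_t)_{t\le T}$ built from a Poisson process $J$ of intensity $\lambda\,dt\,dy\,\frac{s}{1+s}\nu(ds)$. As $T\to\infty$, $(\Pi_{T-t})$ converges to a process $(\Pi^\lambda_t)_{t\ge0}$.
\item[(ii)] Let $\Theta_\lambda$ be the coalescence time of two lineages at site $x$ in $\Pi^\lambda$. Then
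$$\lim_{T\to\infty}\lim_{K\to\infty}\E[\Theta_T^K]=\E[\Theta_\lambda],\qquad
c\Big(1+\frac1\lambda\Big)\le\E[\Theta_\lambda]\le C\Big(1+\frac1\lambda\Big)\log(2+\lambda),$$
where $c$ and $C$ depend only on $\rho$, $s_-$ and $s_+$.
\item[(iii)] For $\cX=\{x\}$, the process $(\Pi^\lambda_{t/\lambda})$ converges as $\lambda\to0$ to the $\Lambda$-coalescent in which $k\geq 2$ given blocks out of $b$ merge at rate
$$\int_0^1\!\!\int p^k(1-p)^{b-k}\frac{s}{1+s}\,\nu(ds)\,dy,\qquad p=p(y,s)=e^{-\rho(1+s)|x-y|/s}.$$
\end{enumerate}
\end{theo}

So the coalescent of \cite{Gillespie,DS}, without its Kingman part, is the low density limit of $\Pi^\lambda$. By (ii), mean coalescence times are of order $\log K$ generations at every density. The classical order $1/\lambda$ of the prefactor fails once sweeps overlap. The crossovers forced by interference can increase this prefactor at most logarithmically in $\lambda$.

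\begin{rem}
We do not know whether the factor $\log(2+\lambda)$ is needed. Our results give no rate of convergence, and in Theorem \ref{th:rec} the limit in $K$ is taken before the limit in $T$.
\end{rem}

\section{A semi-martingale decomposition}\label{sec:mart}

Consider an interval $[v,v']$ during which no new mutation arrives, and let $G$ be a set containing all mutations present at time $v$. Given positive random variables $w_\emptyset$ and $(w_i)_{i\in G}$ that are known at time $v$, define for $g\subset G$
$$W_g(t):=w_\emptyset\prod_{i\in g}w_i\ \exp\Big(\log K\int_v^ta_g(z(u))\,du\Big),\qquad X_g(t):=\frac{N_g(t)}{W_g(t)}.$$
By additivity the weights $W_g(t)$ keep this product form at all times. In particular,
\begin{equation}\label{eq:prod}
W_hW_k=W_gW_{g'}\qquad\text{when }h=g*_yg'\text{ and }k=g'*_yg.
\end{equation}
We write $f_g$ for $f_g(z(t))$, $d_g$ for $d_g(z(t))$, and $F=\sum_gf_gN_g$.

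\begin{pro}\label{pro:mart}
We have $X_g(t)=X_g(v)+M_g(t)+\int_v^tb_g(u)\,du$, where, with $h$ and $k$ as in \eqref{eq:prod},
\begin{equation}\label{eq:drift}
b_g=\rho_K\sum_{g'\subset G}\frac{W_{g'}}{F}\int_0^1f_hf_kX_hX_k\,dy-\rho_Kf_gX_g,
\end{equation}
and $M_g$ is a local martingale with
\begin{equation}\label{eq:bracket}
\frac{d}{dt}\langle M_g\rangle=\frac{(f_g+d_g)X_g\log K+b_g}{W_g}.
\end{equation}
\end{pro}

\begin{proof}
Crossovers in $dy$ with left parent $h$ and right parent $k$ occur at rate $\rho_Kf_hN_hf_kN_kF^{-1}dy$. The map $(h,k)\mapsto(h*_yk,k*_yh)$ is an involution. Hence the pairs of parents that produce $g$ are the pairs $(g*_yg',g'*_yg)$, $g'\subset G$, each counted once. By \eqref{eq:prod}, $N_g$ increases by one at rate $f_gN_g\log K+W_gb_g$. It decreases by one at rate $d_gN_g\log K$. Since $\dot W_g=(f_g-d_g)W_g\log K$, the result follows by integration by parts.
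\end{proof}

The terms of order $\log K$ have disappeared from the drift. This will let us follow all genotypes through a change of resident without describing that change in detail.

\section{Proof of Theorem \ref{th:forward}}\label{sec:forward}

Fix $J$. We cut $[0,T]$ into finitely many intervals and argue by induction. For $I=[v,v']$, let $\cD=\{R(t):t\in I\}$. We call $I$ \emph{simple} if it has the following three properties:
\begin{itemize}
\item no $t_i$ lies in the interior of $I$;
\item at most one $u_i$ lies in $I$, and it is not an endpoint;
\item $\beta_g\ge1/2$ on $I$ for $g\in\cD$.
\end{itemize}
Thus $\cD$ is either $\{R\}$ or $\{R^-,R^+\}$ with $R^+=R^-\cup\{i\}$. If $v$ is a mutation time we start just after the mutation, and if $v'$ is one we stop just before it. Put
$$G=\{i\in J:t_i\le v\},\qquad G_0=\{i\in J:t_i<v\}.$$
By \eqref{eq:beta} there is $\eta\in(0,1/4]$ such that $\beta_g\le1-2\eta$ on $I$ for every $g\subset G$ outside $\cD$.

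Let $\omega_g=\log W_g/\log K$. The induction hypothesis at time $v$ is that the weights can be chosen so that:
\begin{enumerate}
\item[(H1)] only mutations of $G$ are present, and $\omega_g(v)\to\beta_g(v)$ for all $g\subset G$;
\item[(H2)] $X_g(v)$ is tight for all $g\subset G$;
\item[(H3)] $X_g(v)\to\psi_g(v)$ for $R(v)\subset g\subset G_0$.
\end{enumerate}
Here the probability is conditioned on an event that is known at time $v$ and has a positive limiting probability, namely the fate of the earlier mutations. This conditioning does not affect Proposition \ref{pro:mart} or Lemma \ref{lem:size}. In Sections \ref{ss:apriori} and \ref{ss:ode} we assume that $I$ is simple and that (H1)--(H3) hold.

\subsection{Exponents and a priori bounds}\label{ss:apriori}

Let $l(g)=\min_{g'\in\cD}|g\triangle g'|$, and let $Z_l$ be the sum of the $X_g$ with $l(g)=l$. For constants $1<A_0<A_1<\dots<A_n$, let $\theta$ be the infimum of the times in $I$ at which one of the following conditions fails, with $\theta=\infty$ if none does:
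\begin{equation}\label{eq:theta}
c_0\le|z|\le C_0,\quad \max_{g}|\omega_g-\beta_g|\le\eta,\quad
A_0^{-1}\le X_g\le A_0\ \ (g\in\cD),\quad Z_l\le A_l\ \ (1\le l\le n).
\end{equation}
The constants $c_0$ and $C_0$ are those of Lemma \ref{lem:size}. Before $\theta$ and for large $K$, we have
\begin{equation}\label{eq:before}
\begin{gathered}
N_g+W_g\le CK^{1-\eta}\ \ (g\notin\cD),\qquad cK\le\max_{g\in\cD}W_g\le CK,\qquad cK\le F\le CK,\\
|b_g|\le C,\qquad\frac{d}{dt}\langle M_g\rangle\le\frac{C\log K}{W_g},
\end{gathered}
\end{equation}
with constants that depend on the $A_l$.

\begin{lem}\label{lem:exp}
For every $g\subset G$, $\sup_{v\le t\le\theta\wedge v'}|\omega_g(t)-\beta_g(t)|\to0$.
\end{lem}

\begin{proof}
We use time averages, as in Volterra's classical argument \cite{HS}. By (H1), it suffices to prove the convergence along any deterministic sequence of trajectories for which $\omega_g(v)\to\beta_g(v)$ for all $g$. Along a subsequence, $\theta\wedge v'$ converges to some $\bar\theta$, and $z(t)\mathbf 1_{t<\theta}$ converges weakly in $L^2(I)$ to some $\bar z(t)$. As $a_g$ is affine, $\omega_g(\cdot\wedge\theta)$ converges uniformly on $[v,\bar\theta]$ to
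$$\bar\omega_g(t)=\beta_g(v)+\int_v^ta_g(\bar z(u))\,du.$$
By \eqref{eq:before}, $\max_{g\in\cD}\bar\omega_g=1$ and $\bar z$ is carried by $\cD$. Since $N_g\le CW_g$, we have $\bar z_g=0$ almost everywhere on $\{\bar\omega_g<1\}$. Since $\bar\omega_g$ is Lipschitz, we have $a_g(\bar z)=0$ almost everywhere on $\{\bar\omega_g=1\}$. If $\cD=\{R\}$, this gives $\bar z=z^R$ almost everywhere.

Suppose that $\cD=\{R^-,R^+\}$. The function $a_{R^+}/\gamma_{R^+}-a_{R^-}/\gamma_{R^-}$ is linear, and by Assumption \ref{ass:ben} it is positive at $z^{R^-}$ and at $z^{R^+}$. So it is positive at every non-zero $z\geq0$ carried by $\cD$. As also $a_g(0)>0$, the rates $a_{R^-}(\bar z)$ and $a_{R^+}(\bar z)$ cannot vanish together. Hence, for almost every $t$, exactly one $g\in\cD$ has $\bar\omega_g(t)=1$, and then $\bar z(t)=z^g$. At such a time the derivative of $\bar\omega_{R^+}-\bar\omega_{R^-}$ is $s_i(g)>0$. This difference therefore increases with slope $s_i(R^-)$ until it vanishes, and with slope $s_i(R^+)$ afterwards. It starts from $\xi_i(v)$, so it equals $\xi_i$.

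In both cases $\bar z(t)=z^{R(t)}$ almost everywhere. Finally, with $R=R(t)$,
$$\dot\beta_g=\sum_{i\in g}s_i(R)-\sum_{i\in R}s_i(R)=a_g(z^R)-a_R(z^R)=a_g(z^R),$$
so $\bar\omega_g=\beta_g$.
\end{proof}

\begin{lem}\label{lem:tight}
For every $\eps>0$, the $A_l$ can be chosen so that $\limsup_K\P(\theta\le v')\le\eps$. Moreover, $z(t)\to z^{R(t)}$ for every $t\in(v,v']$ that is not one of the $u_i$.
\end{lem}

\begin{proof}
By (H2) and (H3) we can choose $A_0$ so that, for large $K$, with probability at least $1-\eps/2$, we have $2/A_0\le X_g(v)\le A_0/2$ for $g\in\cD$ and $Z_l(v)\le A_0$ for $l\geq1$. We work on this event. By Lemmas \ref{lem:size} and \ref{lem:exp}, the probability that $\theta$ is caused by one of the first two conditions in \eqref{eq:theta} tends to zero. By \eqref{eq:before}, the terms $g'\notin\cD$ contribute $O(K^{-\eta})$ to \eqref{eq:drift} before $\theta$.

Let $g\in\cD$. Every $g'\in\cD$ differs from $g$ at one locus at most, so that $\{h,k\}=\{g,g'\}$. Thus
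\begin{equation}\label{eq:smalldrift}
b_g=\rho_Kf_gX_g\Big(\sum_{g'\in\cD}\frac{f_{g'}N_{g'}}F-1\Big)+O(K^{-\eta})=O(K^{-\eta}).
\end{equation}
Also $W_g\ge K^{1/4}$. By Doob's inequality $\sup_{t\le\theta\wedge v'}|X_g(t)-X_g(v)|\to0$, which takes care of the third condition.

Now let $l(g)=l\ge1$ and $g'\in\cD$. Then $l(h)+l(k)=l$. Either one parent is in $\cD$ and $X_hX_k\le A_0Z_l$, or both parents have levels between $1$ and $l-1$ and $X_hX_k\le A_{l-1}^2$. Moreover $W_{g'}/F\le A_0/f_{g'}$. Hence there is $C_1$, which depends on $A_0$ but not on $A_1,\dots,A_n$, such that for large $K$ and before $\theta$,
$$\sum_{l(g)=l}b_g\le C_1(Z_l+A_{l-1}^2+1).$$
The process $e^{-C_1(t-v)}(Z_l(t)+A_{l-1}^2+1)$, stopped at $\theta$, is then a non-negative supermartingale. So the probability that $\theta\le v'$ and $Z_l(\theta)\ge A_l$ is at most
$$e^{C_1T}(A_0+A_{l-1}^2+1)/A_l.$$
We choose $A_1,\dots,A_n$ successively so that this is at most $\eps/(2n)$. This proves the first claim.

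For the second claim, fix $A>0$. At time $t-A/\log K$, every genotype $g\ne R(t)$ has a density tending to zero, because $X_g$ is tight and $\beta_g(t)<1$. By Lemma \ref{lem:size}, $z(t)$ is then within $o(1)$ of $\zeta(A)e_{R(t)}$, where $\zeta$ solves the logistic equation of $R(t)$ and $\zeta(0)\in[c_0,C_0]$. We conclude by letting $A\to\infty$.
\end{proof}

In particular, $\omega_g\to\beta_g$ uniformly on $I$ and $\sup_IX_g$ is tight. Since $N_g=X_gW_g$ is an integer, we obtain:
\begin{equation}\label{eq:absent}
\text{if $\beta_g<0$ on a compact set $I'\subset I$, then $N_g=0$ on $I'$ with high probability.}
\end{equation}

\subsection{Convergence to the recombination equation}\label{ss:ode}

\begin{lem}\label{lem:ode}
Let $e(t)=\max\{|X_g(t)-\psi_g(t)|:R(t)\subset g\subset G_0\}$. Then $\sup_Ie\to0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tight} we may stop all processes at $\theta$. Fix $g$ with $R(v)\subset g\subset G_0$, and let $I_g=\{t\in I:R(t)\subset g\}$. Denote the right-hand side of \eqref{eq:psi} by $\Phi_g(t,\psi)$.

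For almost every $t$, with $R=R(t)$, Lemma \ref{lem:tight} gives $f_h\to f_h^R$ for all $h$, $W_{g'}/F\to0$ for $g'\ne R$, and $f_RX_RW_R/F\to1$. By \eqref{eq:drift} and bounded convergence,
\begin{equation}\label{eq:driftconv}
\int_{I_g}|b_g(t)-\Phi_g(t,X(t))|\,dt\to0.
\end{equation}
We claim that, uniformly in $t\in I_g$,
\begin{equation}\label{eq:integral}
X_g(t)-\psi_g(v)-\int_v^t\mathbf 1_{u>\tau_g}\Phi_g(u,X(u))\,du\ \longrightarrow\ 0.
\end{equation}
If $\tau_g<v$, then $\beta_g\ge\beta_g(v)>0$ on $I_g$. By \eqref{eq:before}, $\langle M_g\rangle\to0$ on $I_g$, and \eqref{eq:integral} follows from (H3) and \eqref{eq:driftconv}.

If $\tau_g\ge v$, then $\psi_g(v)=0$. Fix $\eps>0$ and split $I_g$ at $\tau_g-\eps$ and $\tau_g+\eps$ into three parts, some of which may be empty. On the first part, $X_g=0$ with high probability by \eqref{eq:absent}. On the second part, $X_g$ is non-negative, its drift is bounded by $C$, and its initial value tends to zero by \eqref{eq:absent} or (H3). By optional stopping, it exceeds $\sqrt\eps$ on this part with probability at most $C\sqrt\eps+o(1)$. The integral of $\Phi_g$ over this part is $O(\eps)$. On the third part, $\beta_g$ is bounded below by a positive constant, so the increments of $M_g$ tend to zero and \eqref{eq:driftconv} applies. Letting $\eps\to0$ proves \eqref{eq:integral}.

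As $g\subset G_0$, the function $\psi_g$ has no jump on $I_g$, so the left-hand side of \eqref{eq:integral} vanishes when $X$ is replaced by $\psi$. The map $\Phi_g(t,\cdot)$ involves only the coordinates $h$ with $R(t)\subset h\subset g$. It is Lipschitz where these are bounded and the coordinate $R(t)$ is bounded below. Therefore $e(t)\le o(1)+C\int_v^te(u)\,du$, and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Arrival of a new mutation}

\begin{lem}\label{lem:new}
Suppose that (H1)--(H3) hold just before the mutation at time $t_j$, with $G=G_0$. Let $R=R(t_j)$ and $g^*=R\cup\{j\}$, and let $\delta>0$ be small enough. With high probability, all carriers of $j$ during $[t_j,t_j+\delta]$ have genotype $g^*$. The probability that $j$ is present at time $t_j+\delta$ tends to $\pi_j$. Conditionally on its presence if $j\in J$, or on its absence if $j\notin J$, (H1)--(H3) hold at time $t_j+\delta$.
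\end{lem}

\begin{proof}
We use the functions $\beta_g$ and $\psi_g$ associated with $J\cup\{j\}$. For $j\notin g$ and small $\delta$, they agree up to time $t_j+\delta$ with those associated with $J$. By Assumption \ref{ass:gen}, for small $\delta$ the interval $I=[t_j,t_j+\delta]$ is simple with $\cD=\{R\}$, and $\beta_g<0$ on $I$ for every $g\ni j$ other than $g^*$.

By Lemma \ref{lem:tight} on the preceding interval, $z(t_j)\to z^R$. So with high probability the mutation hits a resident. Set $w_j=1/W_R(t_j)$, so that $W_{g^*}(t_j)=1$. Then (H1)--(H3) hold at time $t_j$ with $G=G_0\cup\{j\}$, and Lemmas \ref{lem:exp} to \ref{lem:ode} apply to $I$. The first claim follows from \eqref{eq:absent}.

Write $s=s_j(R)$ and fix $A>0$. By Lemma \ref{lem:size}, $z\to z^R$ uniformly on $[t_j,t_j+A/\log K]$. Each individual transmits a given site at its own birth rate. Hence $(N_{g^*}(t_j+u/\log K))_{u\le A}$ converges in law to a linear birth and death process $B$, started from $1$, with individual rates $f^R_{g^*}$ and $f^R_{g^*}-s$. It follows that $X_{g^*}(t_j+A/\log K)$ converges in law to $e^{-sA}B_A$.

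We now show that $X_{g^*}$ hardly moves afterwards. Before $\theta$ we have $b_{g^*}=O(K^{-\eta})$, as in \eqref{eq:smalldrift}, because $g^*$ and $R$ differ at one locus. We also have
$$a_{g^*}(z)=s+\frac{C_{g^*,R}}{C_{R,R}}\,a_R(z)+O(K^{-\eta}).$$
By \eqref{eq:before}, $\log K\int_{t_j}^ta_R(z)\,du=\log(W_R(t)/W_R(t_j))$ is bounded. Thus $W_{g^*}(t)\ge cK^{s(t-t_j)}$, and $\langle M_{g^*}\rangle$ increases by at most $Ce^{-sA}$ between $t_j+A/\log K$ and $\theta\wedge(t_j+\delta)$.

Letting $K\to\infty$ and then $A\to\infty$, we find that $X_{g^*}(t_j+\delta)$ converges in law to $\mathcal W=\lim_{A\to\infty}e^{-sA}B_A$. It is classical \cite[Chapter III]{AN} that $\{\mathcal W=0\}$ is almost surely the extinction event of $B$, which has probability $1-\pi_j$. On the other hand,
$$\liminf_{K\to\infty}\P(j\text{ is absent at time }t_j+\delta)\ge\lim_{A\to\infty}\P(B_A=0)=1-\pi_j.$$
Together these facts show that the probability of absence tends to $1-\pi_j$, and that $\log X_{g^*}(t_j+\delta)$ is tight conditionally on presence.

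If $j$ is absent, we discard $w_j$. If $j$ is present, we multiply $w_j$ by $X_{g^*}(t_j+\delta)/\psi_{g^*}(t_j+\delta)$, which preserves (H1) and (H2). Then (H3) holds for $g^*$ by construction, for the other $g\ni j$ because both sides vanish, and for $g\not\ni j$ by Lemma \ref{lem:ode}.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:forward}}

For small $\delta$, the points $t_j$, $t_j+\delta$ and $u_i\pm\delta$ cut $[0,T]$ into simple intervals. Hypotheses (H1)--(H3) hold at time $0$ with $w_\emptyset=N_\emptyset(0)$. Lemma \ref{lem:new} carries them across the intervals $[t_j,t_j+\delta]$, and Lemmas \ref{lem:exp} to \ref{lem:ode} carry them across the others. Tightness and convergence in probability survive the later conditionings, since these have positive limiting probabilities.

Consider the event that, for each $j$, mutation $j$ is present at time $t_j+\delta$ if and only if $j\in J$. Its probability converges to the product in the theorem. On this event $E_J^K$ holds with high probability, because $R(T)\cup\{j\}\in\cA(T)$ for $j\in J$. This is true for every $J$, so the two events differ by a set of vanishing probability.

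Assertions (i) and (ii) follow from Lemma \ref{lem:tight} and \eqref{eq:absent}. Assertion (iii) follows from Lemmas \ref{lem:exp} to \ref{lem:ode}, since the weights cancel in the ratio. \qed

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Throughout this section we condition on $E_J^K$. We call \emph{special} the times $t_j$, $u_i$ and $\tau_g$ that lie in $[0,T]$.

\subsection{The ancestry given the genotype counts}

Let $\cH$ be the $\sigma$-field generated by the list of all events up to time $T$. For each event we record its time, its nature, the genotypes involved and the position of the crossover if there is one, but not the identities of the individuals. Then $E_J^K\in\cH$.

Given $\cH$, the individuals involved in each event are drawn independently and uniformly among those with the recorded genotypes. The law of the future after time $t$ is thus invariant under the permutations of the population at time $t$ that preserve genotypes. Hence, given $\cH$ and $(\Pi^K_u)_{u\ge t}$, the ancestors at time $t$ are uniformly drawn distinct individuals with the prescribed genotypes, and they are independent of the earlier pedigree.

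So, given $\cH$, the process $\Pi^K$ is a Markov chain backward in time. At the birth of an individual of genotype $g$ at time $t$, a given ancestor of genotype $g$ is the newborn with probability $1/N_g(t)$. It is then replaced by its parent or parents, drawn uniformly among the individuals with the recorded genotypes.

For an interval $I$ and $B\subset[0,1]$, let $H_{g,g'}(I,B)$ be the sum of $1/N_g(t)$ over the births at times $t\in I$ with a crossover at some $y\in B$, left parent $h=g*_yg'$ and right parent $k=g'*_yg$. Let $H^{\mathrm{cl}}_g(I)$ be the sum of $1/(N_g(t)N_g(t-))$ over the clonal births of genotype $g$ in $I$. The conditional probability that two given ancestors of genotype $g$ coalesce at such a birth is at most $2H^{\mathrm{cl}}_g(I)$.

\begin{lem}\label{lem:H}
Let $I\subset[0,T]$ be a compact interval such that $g\in\cA(t)$ for all $t\in I$.
\begin{enumerate}
\item[(i)] With high probability $\inf_IN_g\ge K^c$, and $H_g^{\mathrm{cl}}(I)\to0$.
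\item[(ii)] For $v\in I$ and every $g'$, $H_{g,g'}(I\cap[v-\eps,v+\eps],[0,1])$ tends to zero in probability when $K\to\infty$ and then $\eps\to0$.
\item[(iii)] If $I$ contains no special time and $R$ is the resident on $I$, then for every interval $B$,
$$H_{g,g'}(I,B)\to\mathbf 1_{g'=R}\int_I\int_Bq_g(t,y)\,dy\,dt.$$
\end{enumerate}
\end{lem}

\begin{proof}
We use the construction of Section \ref{sec:forward}, with $\delta$ so small that $I$ avoids $[t_j,t_j+\delta]$ whenever $t_j\notin I$. This applies in particular to all $j\in g$. Then, uniformly on $I$, we have $\omega_g\to\beta_g>0$ and $X_g\to\psi_g>0$. This gives the lower bound on $N_g$. The compensator of $H_g^{\mathrm{cl}}(I)$ is at most $\log K\int_If_gN_g^{-1}dt$, which tends to zero.

By \eqref{eq:prod}, the compensator of $H_{g,g'}(I,B)$ is the integral over $I\times B$ of
$$\rho_K\frac{f_hN_hf_kN_k}{F\,(N_g+1)}=\rho_Kf_hf_k\,\frac{W_{g'}}F\,\frac{X_hX_k}{X_g}\,\frac{N_g}{N_g+1}.$$
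By Lemma \ref{lem:tight}, the supremum of this density over $I\times[0,1]$ is tight. Under the hypothesis of (iii), Lemmas \ref{lem:tight} and \ref{lem:ode} show that it converges to $\mathbf 1_{g'=R}\,q_g(t,y)$ for almost every $(t,y)$.

It remains to pass from the compensators to the sums. If an increasing process $H$ has a continuous compensator $\hat H$, then optional stopping gives, for $a,b>0$,
\begin{equation}\label{eq:lenglart}
\P(H\ge a,\ \hat H\le b)\le b/a,\qquad\P\big(|H-\hat H|\ge a,\ \langle H-\hat H\rangle\le b\big)\le b/a^2.
\end{equation}
We apply these bounds under the unconditioned law and then intersect with $E_J^K$. The first gives (i) and (ii). The second gives (iii), since the bracket is at most $\hat H/\inf_IN_g$.
\end{proof}

\subsection{Between special times}

\begin{lem}\label{lem:regular}
Let $I$ be a compact interval without special times, so that $\cA(t)=\cA$ and $R(t)=R$ are constant on $I$. Let $\cS$ be the finite set of marked partitions whose marks are in $\cA$. Given $\cH$, the transition probabilities of $\Pi^K$ across $I$ from any state of $\cS$ converge to those of $\Pi$.
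\end{lem}

\begin{proof}
We kill the chain when an ancestor is born from a crossover with $g'\ne R$. We also kill it when a parent of an ancestor coincides with another ancestor or with the other parent. Until then the chain stays in $\cS$, because $g\in\cA$ and $R\subset h\subset g$ imply $h\in\cA$.

Let $\mathrm{Id}+\Delta_e$ be the sub-stochastic transition matrix on $\cS$ at the event $e$. Let $\mathcal L(t)$ be the generator of $\Pi$ on $\cS$, which is bounded on $I$. The effect of a crossover depends on $y$ only through its position relative to the finite set $\cX\cup\{y_1,\dots,y_n\}$. At a crossover birth of an ancestor with $g'=R$, a coincidence has probability $O(K^{-c})$ by Lemma \ref{lem:H}(i). So Lemma \ref{lem:H}(i) and (iii) give, for every interval $I'\subset I$,
$$\sum_{e\in I'}\Delta_e\to\int_{I'}\mathcal L(t)\,dt,\qquad\sum_{e\in I'}\|\Delta_e\|\le C|I'|+o(1).$$
If $|I'|\le\eps$, the ordered product of the matrices $\mathrm{Id}+\Delta_e$ over $I'$ is therefore $\mathrm{Id}+\int_{I'}\mathcal L+O(\eps^2)+o(1)$. The transition matrix of $\Pi$ across $I'$ has the same expansion. We multiply $O(1/\eps)$ such matrices and let $\eps\to0$. The limit is a stochastic matrix, so the probability of killing tends to zero.
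\end{proof}

\subsection{Across a special time}

Let $v$ be special. If $v=t_j$ with $j\in J$, put $g^*=R(t_j)\cup\{j\}$. Let $\cS_v$ be the set of marked partitions whose marks are in $\cA(v)$, or equal to $g^*$ in the case just mentioned. Say that a path is \emph{quiet} on $[v-\eps,v+\eps]\cap[0,T]$ if nothing happens to it there, except that the blocks marked $g^*$ have merged by time $v$ into a single block, which is marked $R(v)$ before $v$.

\begin{lem}\label{lem:special}
Start $\Pi^K$ from a state of $\cS_v$ at time $(v+\eps)\wedge T$. The conditional probability given $\cH$ that its path is quiet tends to one when $K\to\infty$ and then $\eps\to0$.
\end{lem}

\begin{proof}
A genotype of $\cA(v)$ belongs to $\cA(t)$ for all $t$ in a neighbourhood of $v$. By Lemma \ref{lem:H}(i) and (ii), we can neglect the probability that an ancestor with such a genotype is born from a crossover, or coalesces, during the window. Such an ancestor cannot be an individual that has just mutated at time $v$, since the genotypes of $\cA(t_j)$ do not contain $j$.

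Suppose that $v=t_j$ with $j\in J$. By Lemma \ref{lem:new}, with high probability all carriers of $j$ during $[t_j,t_j+\eps]$ have genotype $g^*$. A newborn of genotype $g^*$ then receives the site $y_j$ from a parent of genotype $g^*$. So crossovers produce $g^*$ at rate at most $\rho_Kf_{g^*}N_{g^*}$, and the sum of $1/N_{g^*}(t)$ over these births has a compensator at most $C\eps$. By \eqref{eq:lenglart}, we can neglect the probability that an ancestor of genotype $g^*$ is born from a crossover in the window.

All these lineages therefore keep the genotype $g^*$ back to time $t_j$. The only individual of that genotype at time $t_j$ is the mutant. Just before $t_j$ its genotype is $R(t_j)\in\cA(t_j)$, and the first paragraph applies to it.
\end{proof}

\subsection{End of the proofs of Theorem \ref{th:main} and Corollary \ref{cor:prop}}

By Theorem \ref{th:forward}(i), $\Pi^K_T=\Pi_T$ with high probability. Fix finitely many observation times. Remove from $[0,T]$ the windows of radius $\eps$ around the special times, and cut the remaining intervals at the observation times.

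By Lemma \ref{lem:psi}, the limiting process has finitely many cuts, none of them at a special time, and its genotypes at a non-special time $t$ are in $\cA(t)$. So, with probability tending to one as $\eps\to0$, it enters the window around each $v$ in a state of $\cS_v$ and is quiet there. We apply Lemmas \ref{lem:regular} and \ref{lem:special} in turn, using the Markov property given $\cH$. Letting $K\to\infty$ and then $\eps\to0$ proves Theorem \ref{th:main}.

Up to $o(1)$, the $m$-th moment of the neutral proportion at time $T$ is the probability that $m$ distinct sampled individuals all carry the allele. Their ancestors at time $0$ are uniformly drawn distinct individuals, so this probability converges to $\E[p_0^{B_m}]$. On $[0,1]$, convergence of moments implies convergence in law. \qed

\section{Proof of Theorem \ref{th:two}}\label{sec:two}

By \eqref{eq:beta}, $\tau_{\{1,2\}}=\tau\in(\max(t_1,t_2),u_1)$. Let $\ell=|y_1-y_2|$. On $[\tau,u_1)$ the resident is $\emptyset$ and $\psi_\emptyset=\psi_{\{1\}}=\psi_{\{2\}}=1$. Equation \eqref{eq:psi} becomes $\dot\psi_{\{1,2\}}=\alpha\ell(1-\psi_{\{1,2\}})$, so
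$$\psi_{\{1,2\}}(t)=1-e^{-\alpha\ell(t-\tau)}.$$
Inner cuts occur only during $(\tau,u_1)$, at rate $\alpha/\psi_{\{1,2\}}$ per unit length. All other cuts occur at rate $\alpha$ per unit length. Consider a lineage of genotype $\{1,2\}$ at time $u_1$, and follow this genotype through the outer cuts. The time and position of its inner cut have the density
\begin{equation}\label{eq:inner}
\frac{\alpha}{\psi_{\{1,2\}}(t)}\exp\Big(-\int_t^{u_1}\frac{\alpha\ell\,du}{\psi_{\{1,2\}}(u)}\Big)=\frac{\alpha e^{-\alpha\ell(u_1-t)}}{1-e^{-\alpha\ell(u_1-\tau)}}
\end{equation}
for $t\in(\tau,u_1)$ and $y$ between $y_1$ and $y_2$.

Now follow the site $x$. At time $u_1$ its lineage has genotype $\{1,2\}$ with probability $\kappa:=e^{-\alpha\ell_2(u_2-u_1)}$. Otherwise it has genotype $\{1\}$, and then it reaches the first mutant with probability $p_1$.

Suppose that $y_1$ is between $x$ and $y_2$. The lineage keeps mutation $1$ exactly when no cut falls between $x$ and $y_1$ during $(t_1,u_1)$. It loses mutation $2$ at the inner cut at the latest. So $(P_1,P_2)=(p_1,0)$.

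Suppose that $y_2$ is between $x$ and $y_1$. In the same way $P_2=p_2$, and a lineage of genotype $\{1,2\}$ at time $u_1$ loses mutation $1$. So $P_1=(1-\kappa)p_1$.

Suppose that $x$ is between the two loci, so that $\ell=\ell_1+\ell_2$. An inner cut at time $t$ between $y_1$ and $x$ gives the lineage the genotype $\{2\}$. It then reaches the second mutant with probability $e^{-\alpha\ell_2(t-t_2)}$. The case of a cut between $x$ and $y_2$ is symmetric. Integrating against \eqref{eq:inner} gives $P_2=p_2\chi$ and
$$P_1=(1-\kappa)p_1+\kappa p_1\frac{1-e^{-\alpha\ell_2(u_1-\tau)}}{1-e^{-\alpha\ell(u_1-\tau)}}=p_1\big(1-\chi e^{-\alpha\ell_2(u_2-\tau)}\big).$$

Both mutants appear in the resident $\emptyset$, so a lineage takes part in one merger at most. Two lineages are independent until they merge. They are therefore distinct at time $0$ with probability $1-P_1^2-P_2^2$. By Theorem \ref{th:main}, this is the limiting factor on the expected heterozygosity.

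In all three cases $P_i\le p_i$ and $(p_1-P_1)+(p_2-P_2)\ge p_1p_2$. Indeed $u_2-u_1\le u_2-\tau\le1/s_2$, and in the third case this sum is at least $p_1p_2\chi+p_2(1-\chi)$. Let $p\ge p'$ be the numbers $p_1,p_2$ in decreasing order. We have shown that $\max(P_1,P_2)\le p$ and $P_1+P_2\le p+p'(1-p)$. By convexity,
$$P_1^2+P_2^2\le p^2+p'^2(1-p)^2\le1-(1-p^2)(1-p'^2).$$
This is the announced inequality. \qed

\section{Proof of Theorem \ref{th:rec}}\label{sec:rec}

\subsection{A lower bound on hitch-hiking}

When many sweeps overlap, the rates of inner cuts are large and hard to estimate. The next bound does not use their values. It holds in the general setting of Theorem \ref{th:main}.

\begin{lem}\label{lem:hitch}
Let $j\in J$ with $u_j<T$. Let $\mathcal O$ be the set of $i\in J\setminus\{j\}$ such that $[t_i,u_i]$ meets $[t_j,u_j]$. Suppose that $f_g^{R(t)}\le f^*$ for $t\in(t_j,u_j)$ and $g\in\cA(t)$. Then the probability that the lineage carrying a given pair $(p,x)$ does not take part in the merger at time $t_j$ is at most
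$$|x-y_j|\Big(\rho f^*(u_j-t_j)+\sum_{i\in\mathcal O}\frac1{|y_i-y_j|}\Big).$$
\end{lem}

\begin{proof}
Say that $x>y_j$. We may assume that no $y_i$ with $i\in\mathcal O$ lies in $(y_j,x]$, since otherwise the bound is at least one. At time $u_j$ the genotype of the lineage contains $R(u_j)$, and hence $j$. It keeps $j$ until a cut falls in $(y_j,x]$. We stop at the first such cut.

Let $g$ be the genotype at a time $t\in(t_j,u_j)$. If $g\setminus R(t)$ has no locus to the right of $y_j$, then cuts in $(y_j,x]$ are outer and occur at rate at most $\rho f^*(x-y_j)$. This gives the first term.

Otherwise let $i\in\mathcal O$ be the nearest such locus. The function $q_g(t,\cdot)$ is constant on $(y_j,y_i)$. So a cut in this interval falls in $(y_j,x]$ with probability $(x-y_j)/(y_i-y_j)$. If it falls in $(x,y_i)$ instead, the lineage loses $i$. It never regains $i$, because genotypes decrease backward in time. Thus each $i\in\mathcal O$ gives rise to one such trial at most, which gives the second term.
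\end{proof}

\subsection{The stationary genealogy}

Given the mutations in $[0,T]$, the rates \eqref{eq:race} satisfy Assumptions \ref{ass:add} and \ref{ass:ben}, with
$$\gamma_g=1,\quad C_{g,h}=1+S_h-S_g,\quad\sum_{g,h}C_{g,h}z_gz_h=|z|^2,\quad s_i(R)=s_i,\quad f_g^R=1+(S_g-S_R)^+.$$
Hence $u_i=t_i+1/s_i$, Assumption \ref{ass:gen} holds almost surely, and $\pi_i=s_i/(1+s_i)$. The first claim of (i) follows from Theorems \ref{th:forward} and \ref{th:main} by dominated convergence and Poisson thinning.

Extend the thinned Poisson process to all real times, and put $D=1/s_-$. Call a time \emph{idle} if it lies in no interval $[t_i,u_i]$. Any period of length larger than $D$ without mutations contains an idle time, so the idle times are almost surely unbounded in both directions.

At an idle time, $\cA(t)=\{R(t)\}$. The definition of $\psi$ is homogeneous of degree one, and \eqref{eq:q} is homogeneous of degree zero. So, after an idle time, the cut rates, viewed as functions of $g\setminus R(t)$, depend only on the later mutations. This defines the ancestral process on $(-\infty,T]$ for the two-sided Poisson process. Seen backward from $T$, it has a law that does not depend on $T$, and we call it $\Pi^\lambda$. On $[T-t,T]$ it can be taken equal to the process built from the mutations in $[0,T]$, provided that $[0,T-t]$ contains an idle time. The probability of this event tends to one as $T\to\infty$, which completes the proof of (i).

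For (iii), fix finitely many times $t/\lambda$. With probability tending to one as $\lambda\to0$, no two sweeps overlap in the period concerned, and no sweep is in progress at the sampling time or at the chosen times. During an isolated sweep with parameters $(y,s)$, a lineage that carries the mutation is cut at rate $\rho(1+s)$ per unit length, for a time $1/s$. So the lineages at site $x$ join the merger independently, each with probability $p(y,s)$. This is the Poisson construction of the announced $\Lambda$-coalescent.

\subsection{Coalescence times}

A merger at time $t_j$ requires $u_j\le T$. So $\Theta_\lambda\ge1/s_+$. Also $\Theta_\lambda$ is at least the time back to the last mutation, whose mean is at least $1/\lambda$. This gives the lower bound in (ii).

For the upper bound, let $L=2+\lambda$ and $\delta=\eps/(L\log L)$, where $\eps\le1/4$ will be chosen below. Then $\delta\le1/(2L)$. Going backward from the sampling time, divide time into periods $[b,b+2D+1]$. Call a period \emph{good} if the points of $J$ born in it satisfy the following two conditions.
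\begin{enumerate}
\item[(a)] Exactly one of them, say $j$, lies within distance $1/L$ of $x$. Moreover $|y_j-x|\le\delta$ and $t_j\in[b+D,b+D+1]$.
\item[(b)] The sum below, over the points at distance larger than $1/L$ from $x$, satisfies
$$V:=\rho D(1+s_+)+\sum_i\Big(\rho Ds_++\frac2{|y_i-x|}\Big)\le\frac1{4\delta}.$$
\end{enumerate}
The two conditions are independent, and (a) has probability at least $c\lambda\delta$. We have $\E[V]\le CL\log L$. By Markov's inequality we can choose $\eps$, independently of $\lambda$ and $x$, so that (b) has probability at least $1/2$. Distinct periods are good independently.

In a good period, every mutation of the set $\mathcal O$ of Lemma \ref{lem:hitch} is born in the period and satisfies $|y_i-y_j|\ge|y_i-x|/2$. We can take $f^*=1+s_+(1+|\mathcal O|)$, so the bound of the lemma is at most $\delta V\le1/4$. The proof of the lemma applies whatever the state of the lineages at the end of the period. Hence two lineages at site $x$ that are still distinct merge during a good period with probability at least $1/2$. Therefore
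$$\P(\Theta_\lambda>t)\le(1-c\lambda\delta)^{\lfloor t/(2D+1)\rfloor},\qquad\E[\Theta_\lambda]\le\frac C{\lambda\delta}\le C\Big(1+\frac1\lambda\Big)\log(2+\lambda).$$
The same tail bound holds for $t<T$ in the process built from the mutations in $[0,T]$. We write $\E[\Theta^K_T]=\int_0^T\P(\Theta^K_T>t)\,dt$ and apply (i) and dominated convergence, first as $K\to\infty$ and then as $T\to\infty$. This proves (ii). \qed

\appendix
\section{Technical results}

\begin{lem}\label{lem:psi}
The functions $\psi_g$ are uniquely defined, and $\psi_g(t)>0$ for $g\in\cA(t)$. Almost surely the ancestral process has finitely many cuts, none of them at a special time, and at every time $t$ other than the $t_j$ all its genotypes are in $\cA(t)$.
\end{lem}

\begin{proof}
We argue by induction over the intervals on which the resident $R$ is constant. Suppose that $\psi_R>0$ at the beginning of such an interval. The right-hand side of \eqref{eq:psi} vanishes for $g=R$, so $\psi_R$ is constant.

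Let $g\supsetneq R$. At an outer position we have $\{h,k\}=\{g,R\}$. At an inner position both $h$ and $k$ lie strictly between $R$ and $g$. Hence, after $\tau_g$,
\begin{equation}\label{eq:tri}
\dot\psi_g=\varphi_g-\rho f_g^R\,\mathrm{diam}\{y_i:i\in g\setminus R\}\,\psi_g,
\end{equation}
where $\varphi_g\ge0$ is the contribution of the inner positions to the integral in \eqref{eq:psi}. It involves only proper subsets of $g$. By induction on $|g|$ the solution exists and is unique, and it stays positive once it is positive, up to and including the end of the interval.

Suppose that $\tau_g$ lies in the interval and that $\psi_g(\tau_g)=0$. Then $\tau_g>\max_{i\in g}t_i$, so the numbers $\xi_i^-(\tau_g)$, $i\in g$, are smaller than one and sum to one. Thus $g\setminus R$ has at least two elements. Subsets of $g$ have no later thresholds, so $\varphi_g>0$ after $\tau_g$ by induction, and $\psi_g$ becomes positive. The next resident $R\cup\{i\}$ has its threshold before $u_i$, so the induction over intervals continues.

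We turn to the ancestral process. A cut replaces $g\in\cA(t)$ by genotypes between $R(t)$ and $g$, which are in $\cA(t)$. Outer cuts occur at a bounded rate per lineage. While the resident is constant, each cut divides the elements of $g\setminus R$ between two lineages, and an inner cut gives at least one to each. So the number of inner cuts in such a period is at most $n$ times the number of lineages that enter it. Hence there are finitely many cuts.

Backward in time, $g$ leaves $\cA(t)$ only at $\tau_g$. If $g=R(t_j)\cup\{j\}$, the merger then replaces it by $R(t_j)$. Otherwise $\psi_g(\tau_g)=0$. By \eqref{eq:tri}, the total rate of inner cuts is $\varphi_g/\psi_g\ge\dot\psi_g/\psi_g$, whose integral diverges at $\tau_g$. So the genotype $g$ is removed by an inner cut strictly before $\tau_g$ is reached. Finally, the cut times have densities, so they avoid the special times.
\end{proof}

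\begin{lem}\label{lem:size}
There are constants $0<c_0<C_0$ such that, with high probability, $c_0\le|z|\le C_0$ on $[0,T]$. Moreover, fix $A>0$ and a deterministic time $t$, which may depend on $K$. Let $\zeta$ solve $\dot\zeta_g=\zeta_ga_g(\zeta)$ with $\zeta(0)=z(t)$. Then
$$\sup_{u\le A}\|z(t+u/\log K)-\zeta(u)\|\to0,$$
provided that $[t,t+A/\log K]\subset[0,T]$.
\end{lem}

\begin{proof}
By Assumption \ref{ass:add} we can choose $2c_0<\bar n_\emptyset<C_0/2$ so that $\sum_gz_ga_g(z)$ is positive for $0<|z|\le2c_0$ and negative for $|z|\ge C_0/2$. By compactness, when $|z|$ is in one of the bands $[c_0,2c_0]$ and $[C_0/2,C_0]$, each jump of the total size points towards $\bar n_\emptyset K$ with probability at least $1/2+c$. By the gambler's ruin estimate, an entry into a band leads to its crossing with probability at most $e^{-cK}$. The expected number of jumps before time $T$ and before $|z|$ leaves $[c_0,C_0]$ is $O(K\log K)$. This proves the first claim.

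While $c_0\le|z|\le C_0$, the process $u\mapsto z_g(t+u/\log K)$ has drift $z_ga_g(z)+O(r_K)$, and the bracket of its martingale part grows at rate $O(1/K)$. The mutations change $z$ by $O(1/K)$. The second claim follows from Doob's inequality and Gronwall's lemma, as in \cite[Chapter 11, Theorem 2.1]{EK}.
\end{proof}

\end{document}
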